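\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\pb}{\partial_\beta}
\newcommand{\chap}[1]{\par\bigskip\noindent{\bf #1}\par\nopagebreak\medskip}
\newcommand{\sect}[2]{\par\medskip #1. {\em #2.}}
\newcommand{\stat}[1]{\par\smallskip{\sl #1.}}
\newcommand{\pf}{\par\smallskip{\it Proof.} }
\newcommand{\done}{\hfill$\square$\par\smallskip}
\begin{document}

\begin{center}
{\bf Higher Symmetries in KP Theory and $W_{1+\infty}$ Action\\ on Riemann Surfaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract.}\end{center}
\begin{quote}
We find all the ways in which the $W_{1+\infty}$ symmetries of the KP hierarchy can deform the Riemann surface of a finite-gap solution. Apart from the Virasoro deformations there is exactly one more family. It is generated by harmonic oscillators and, if several marked points are allowed, it contains every Teichm\"uller geodesic.
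\end{quote}

\medskip
{\bf 0. Introduction.} A finite-gap solution of the Kadomtsev--Petviashvili (KP) hierarchy is built on a Riemann surface $\Gamma$ with a marked point $\infty$ and a local parameter $z=1/\lambda$. The commuting flows leave the triple $(\Gamma,\infty,z)$ unchanged. The hierarchy also has the noncommuting symmetries of Orlov and Schulman \cite{OS}. They are labelled by differential operators $P$ in $z$ and form, up to a central extension, the algebra $W_{1+\infty}$. Krichever and Novikov \cite{KN} asked how the first order operators act on finite-gap solutions. The answer is Theorem 3.1 of Grinevich and Orlov \cite{GO}: a vector field acts by cutting out a disc around $\infty$ and gluing it back with a shift. The same action on moduli spaces is studied in \cite{ADKP}, \cite{BS}.

Less is known about operators of order $n\ge2$. It is stated without proof in \cite[\S2.2]{G} that only the orders $0$ and $1$ are compatible with the finite-gap structure. Ben-Zvi and Nevins \cite{BN} realize $W_{1+\infty}$ by modifications of $\mathcal D$-bundles on a fixed smooth curve. The deformations of finite-gap solutions constructed in \cite{ABDKS} are formal series in a parameter. We know of no work that decides which higher symmetries have a trajectory of finite-gap solutions along which $\Gamma$ moves.

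We answer this question for operators of all orders, solutions of all ranks and spectral curves with arbitrary singularities. On a finite-gap trajectory the leading coefficient of $P$ defines a meromorphic $n$-differential $\omega=(dx)^n$ on $\Gamma$, with no zeros outside $\infty$. Suppose that the genus is positive and the triple moves. If $n\ge3$, it moves as it would under a certain fixed vector field. If $n=2$, then $P$ is gauge equivalent to $\partial_x^2+ax^2+bx+c$, and the periods $A$ of $\sqrt\omega$ obey Newton's equation $\ddot A+4aA=0$ (Theorem 3.1). Conversely, every such motion of a quadratic differential comes from a finite-gap trajectory (Theorem 3.2).

In general these motions are not generated by any vector field, so the statement in \cite{G} has exceptions. They pass through every point of the moduli space in every direction. With several marked points, $a=-1/4$ gives the Teichm\"uller geodesics and $a=0$ the horocycles. Among the basic symmetries $\lambda^m\partial_\lambda^n$ with $n\ge2$, exactly one can move a surface of positive genus. It is $\lambda^4\partial_\lambda^2$, and the surface must be a torus.

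Our main tool is the ring of differential operators, in $z$ and in the time of the flow, that preserve the meromorphic sections of the spectral sheaf. Several ingredients are borrowed. The regularity of symbols on a singular curve is in the spirit of \cite{SS}, and the symmetries of the oscillator are classical \cite{N}. The link between heat operators and variations of complex structure is familiar from theta functions and from \cite{H}. Hermitian relatives of our line bundles appear in \cite{AAF}. The classification is proved for one marked point. We do not list the trajectories on which the triple stays fixed, nor the possible local data at the poles of $\omega$.

\chap{Chapter 1. Families of Riemann surfaces.}

\sect{1.1}{Notation. Lifts of $\pb$} Let $\Delta$ be a simply connected domain in the $\beta$-plane and $k$ the field of meromorphic functions on it. A dot denotes $\pb$. Let $X\to\Delta$ be a holomorphic family of compact Riemann surfaces $\Gamma=\Gamma(\beta)$ of genus $g$. When finitely many meromorphic objects on $X$ are given, we may pass to a smaller disc on which their zeros and poles lie along disjoint sections and have constant orders. We do this without comment in Chapter 2 and in the proofs of Theorems 3.1 and 3.3. Sections of $X$ are called points of $\Gamma$.

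A {\em lift} is a meromorphic vector field on $X$ that projects to $\pb$. Equivalently, it is a derivation of the field of meromorphic functions on $X$ that extends $\pb$. A meromorphic $n$-differential $\omega$ on the fibres defines a multivalued vertical vector field $D=\omega^{-1/n}$.

\stat{Lemma 1.1} Let $\nu$ be a lift with $[\nu,D]=cD$. If at a point $q$ the differential $\omega$ has no zero and the function $c$ has no pole, then $\nu$ has no pole at $q$.

\pf Let $y$ be a local coordinate vanishing at $q$. Write $\nu=\pb+\phi\,\partial_y$ and $D=y^{l/n}\mu\,\partial_y$, where $l\ge0$ and $\mu$ is holomorphic and invertible. Then
$$
c=\frac{\mu_\beta}{\mu}+\phi\Big(\frac{l}{ny}+\frac{\mu_y}{\mu}\Big)-\phi_y .
$$
A leading term $\phi_0y^{-m}$ of $\phi$ with $m\ge1$ would give $c$ the nonzero leading term $(l/n+m)\phi_0y^{-m-1}$. \done

\sect{1.2}{Virasoro motions} Fix a point $\infty$ with a local parameter $z$. We allow $z$ to be formal, and also to be an $r$-th root of a local parameter. Expansion in $z$ embeds the $k$-algebra $\cO$ of functions on $\Gamma$ regular outside $\infty$ into $K=k((z))$. We identify the triple $(\Gamma,\infty,z)$ with this subring. The triple performs the {\em Virasoro motion} of a vector field $v\in\C((z))\partial_z$ if
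\begin{equation}
(\pb-v)\,\cO\subset\cO .\tag{1.1}
\end{equation}
Note that $v$ does not depend on $\beta$. For convergent data and $r=1$, the lift $\pb-v$ trivializes the family outside a disc around $\infty$, and we recover the regluing of \cite[\S1.4]{GO}.

\stat{Lemma 1.2} If $\pb\cO\subset\cO$, then $\cO$ has a basis independent of $\beta$, that is, the triple is constant.

\pf Let $S\subset\mathbb Z_{\le0}$ be the set of orders in $z$ of nonzero elements of $\cO$. Elimination gives a basis $f_j=z^j+\dots$, $j\in S$, in which the omitted exponents lie outside $S$. The element $\pb f_j\in\cO$ contains no exponent from $S$, so it is zero. \done

\sect{1.3}{Newton motions} Now let $\Gamma$ have marked points $\infty_1,\dots,\infty_N$, $N\ge1$. Let $\omega$ be a meromorphic quadratic differential on the fibres that vanishes to orders $m_i\ge0$ at these points and has no other zeros. It may have poles, of constant orders, at further points. Fix branches of
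$$
x_i=\int_{\infty_i}\sqrt\omega,\qquad z_i=x_i^{2/(m_i+2)} ,
$$
so that $z_i$ is a local parameter at $\infty_i$. Let $X^\circ$ be the complement of the marked points and the poles. A {\em flat coordinate} is a local holomorphic function $\xi$ on $X^\circ$ with $(d\xi)^2=\omega$ on the fibres.

We call the family a {\em Newton motion} with constants $a,b_1,\dots,b_N\in\C$ if $X^\circ$ has an atlas of flat coordinates, called {\em admissible}, with two properties.

1) The transition functions are
\begin{equation}
\tilde\xi=\pm\xi+A(\beta),\qquad \ddot A+4aA=0 .\tag{1.2}
\end{equation}

2) Near $\infty_i$ some coordinate $x_i+A_i(\beta)$ with $\ddot A_i+4aA_i=2b_i$ is admissible.

We take the atlas to be maximal. It is then closed under analytic continuation. In particular, all periods of $\sqrt\omega$ satisfy the equation in (1.2).

If $m_i$ is odd, continuation around $\infty_i$ shows that $x_i-A_i$ is admissible too. Hence $A_i$ satisfies the equation in (1.2), and $b_i=0$. The same argument shows that at a simple pole $q$ the coordinate $\int_q\sqrt\omega$ is admissible.

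\stat{Lemma 1.3} Suppose that the integrals of $\sqrt\omega$ along all paths with ends at marked points satisfy $\ddot A+4aA=0$. Then the family is a Newton motion with all $b_i=0$.

\pf Take the analytic continuations of $x_1$ as an atlas. Up to sign they differ from each other, and from $x_i$, by such integrals. \done

{\it Example.} Take a compact surface with a nonzero holomorphic quadratic differential and mark its zeros (on a torus, mark any point). Replace its flat coordinates $\xi$ by
\begin{equation}
\xi\cosh\beta+\bar\xi\sinh\beta\quad(|{\rm Im}\,\beta|<\pi/4),\qquad\text{or by}\qquad
\xi+\beta\,{\rm Im}\,\xi\quad({\rm Im}\,\beta>-1).\tag{1.3}
\end{equation}
Together with $\beta$, these functions and their fractional powers at the zeros are charts of a holomorphic family. It is a Newton motion with $b_i=0$ and with $a=-1/4$ or $a=0$ respectively. For real $\beta$ we get a Teichm\"uller geodesic or a horocycle.

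\chap{Chapter 2. KP symmetries and their finite-gap trajectories.}

\sect{2.1}{Symmetries on the Grassmannian} A point of the Sato Grassmannian over $k$ is a $k$-subspace $W\subset K$ for which $W\cap k[[z]]$ and $K/(W+k[[z]])$ have finite dimension. It has a reduced basis $\varphi_j$ as in Lemma 1.2. For $\beta$ outside a countable set, the values of this basis span a point $W(\beta)$ of the complex Grassmannian. Thus $W$ is a family of points depending meromorphically on $\beta$. Let
$$
P=\sum_{j=0}^n e_j(z)\partial_z^j,\qquad e_j\in\C((z)),\quad e_n\ne0,\qquad H=\pb-P .
$$
We call $W$ a {\em trajectory} of $P$ if
\begin{equation}
HW\subset W.\tag{2.1}
\end{equation}

This is the usual flow of an additional symmetry (see \cite{OS}, \cite{ASM}). Indeed, let $W$ lie in the big cell, let $\psi$ be its wave function, and let $\mathcal L$, $\mathcal M$ be the Lax and Orlov--Schulman operators. For $P=\lambda^m\partial_\lambda^n$ we have $P\psi=\mathcal M^n\mathcal L^m\psi$. Up to the sign of the time, the symmetry $\beta_{mn}$ of \cite[Appendix A]{GO} is $\pb\psi=(\mathcal M^n\mathcal L^m)_-\psi$. This says that $H\psi$ is a combination of $t_1$-derivatives of $\psi$. At $\vec t=0$ these derivatives span $W$, which gives (2.1).

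\sect{2.2}{The spectral curve} Put $R=\{f\in K: fW\subset W\}$. The point $W$ is {\em finite-gap} if $R\ne k$. It is enough to require this for individual values of $\beta$.

\stat{Lemma 2.1} For $\beta$ outside a countable set, the corresponding ring of $W(\beta)$ consists of the values of elements of $R$. In particular, $W$ is finite-gap if $W(\beta)$ is finite-gap for uncountably many $\beta$.

\pf Fix a basis element $\varphi_0$. An element of $R$ with a pole of order at most $m$ has the form $\varphi/\varphi_0$, with $\varphi$ in a finite-dimensional subspace of $W$. The conditions $(\varphi/\varphi_0)\varphi_j\in W$ form a countable linear system for $\varphi$ over $k$. The same system evaluated at $\beta$ describes the ring of $W(\beta)$. Its rank at $\beta$ equals its rank over $k$ outside a countable set. Now take the union over $m$. \done

We use the following standard facts (\cite{M}; see also \cite{SW}). If $R\ne k$, then $R$ is a finitely generated $k$-algebra and $W$ is a finitely generated $R$-module. The fraction field $F$ of $R$ is the function field of a smooth projective curve $\Gamma$ over $k$. The order in $z$ defines a rational point $\infty\in\Gamma$, and the integral closure of $R$ is the ring $\cO$ of functions regular outside $\infty$. The space $V=FW$ has finite dimension $r$ over $F$, called the rank, and a local parameter at $\infty$ has order $r$ in $z$.

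The spectral curve ${\rm Spec}\,R$ may be singular. Its completed normalization $\Gamma$ is a family as in 1.1. We put $\Lambda=\cO W$ and fix a nonzero $f_0\in R$ with $f_0\cO\subset R$, so that
\begin{equation}
f_0\Lambda\subset W\subset\Lambda.\tag{2.2}
\end{equation}

\stat{Lemma 2.2} If $f\in K$ preserves $V$, then $f\in F$. If an operator $Q\in K[\partial_z,\pb]$ preserves $W$, then it preserves $V$.

\pf In the first case, clearing denominators on generators of $W$ gives a nonzero $f_1\in R$ with $f_1fW\subset W$. Hence $f_1f\in R$. The second statement follows by induction on the order of $Q$ from the identity
$$
Q(\varphi/f_1)=f_1^{-1}\big(Q\varphi-[Q,f_1](\varphi/f_1)\big),\qquad \varphi\in W,\quad 0\ne f_1\in R.
$$
\done

\sect{2.3}{The principal symbol} In the rest of this chapter $W$ is a finite-gap trajectory of $P$, and $n\ge2$.

\stat{Lemma 2.3} The series $\omega=(dz)^n/e_n$ is the expansion of a meromorphic $n$-differential on $\Gamma$ with no zeros outside $\infty$.

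\pf Take $f\in\cO\setminus k$ and put $\pi_f=e_nf_z^n$. By (2.2), the operator $H^mf_0$ preserves $\Lambda$ for every $m$. So does its $nm$-fold commutator with $f$. Since $n\ge2$, this commutator is multiplication by $(-1)^m(nm)!\,f_0\pi_f^m$. By Lemma 2.2 this function lies in $F$. It is integral over $\cO$ because $\Lambda$ is finitely generated. Thus $f_0\pi_f^m\in\cO$ for all $m$, which forces $\pi_f\in\cO$. Now $\omega=(df)^n/\pi_f$, and $f$ can be chosen with $df\ne0$ at any given point other than $\infty$. \done

\sect{2.4}{The normal form of $P$ and its invariants} We work in $\tilde K=k((z^{1/n}))$. Put $D=e_n^{1/n}\partial_z$ and write $f'=Df$. There is a unique $\theta\in\C((z^{1/n}))$ such that
\begin{equation}
P=\delta^n+u_2\delta^{n-2}+\dots+u_n,\qquad\delta=D+\theta .\tag{2.3}
\end{equation}
Thus $\delta$ is gauge equivalent to $D$, and neither $\delta$ nor the $u_j$ depend on $\beta$. We call the following series the {\em invariants} of $P$:
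$$
u_2,\dots,u_{n-2},\ u_{n-1}',\ u_n'\quad(n\ge3),\qquad\qquad u_2''\quad(n=2).
$$

\stat{Lemma 2.4} The $n$-th power of each invariant belongs to $F$. There is $h\in\tilde K$ such that $\nu=\pb-hD$ preserves $F$. For $n\ge3$ one can take $h=u_{n-1}$. For $n=2$ one can take $h=2p$ in such a way that $p'\in F$ and the vector field $wD$, where $w=u_2'-\nu p$, preserves $F$. In that case
\begin{equation}
u_2''=w'+\nu p'-2(p')^2 .\tag{2.4}
\end{equation}

\pf Let $\cA$ be the ring of operators in $K[\partial_z,\pb]$ that preserve $V$. By Lemma 2.2 it contains $H$, and $\cA\cap K=F$. Fix $f\in R\setminus k$ and put $\partial_f=f_z^{-1}\partial_z$. The $(n-1)$-fold commutator of $H$ with $f$ is $-n!\,\pi_f\partial_f$ plus a function. So $\cA$ contains an operator $\nabla_f=\partial_f+(\text{function})$, and $[\nabla_f,f]=1$.

If a sum $\sum c_j\nabla_f^j$ with $c_j\in K$ lies in $\cA$, then all $c_j\in F$. Indeed, commutators with $f$ give this for the top coefficient, and we subtract the top term and repeat. Write $H=\pb-\sum c_j\nabla_f^j$ and apply this observation to
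$$
[H,f]=f_\beta-\sum jc_j\nabla_f^{j-1}.
$$
We get $c_j\in F$ for $j\ge2$. Therefore $T=\pb-c_1\nabla_f-c_0$ lies in $\cA$, and $[T,\nabla_f]\in F\nabla_f+F$.

Put $\eta=Df$, so that $\eta^n=\pi_f\in F$. The extension $E=F(\eta)$ is cyclic. Let $\sigma$ generate its Galois group, with $\sigma\eta=\varepsilon\eta$ and $\varepsilon^n=1$. The commutators with $\nabla_f$ and $T$ are derivations of $F$, so they preserve $E$ and commute with $\sigma$. Hence the sums $\sum c_{ij}\nabla_f^iT^j$ with $c_{ij}\in E$ form a ring $\cA_E$, and $\cA_E\cap\tilde K=E$. The action of $\sigma$ on the coefficients is an automorphism of $\cA_E$ that fixes $H$. Put
$$
\nabla=\eta\nabla_f,\qquad p=\delta-\nabla\in\tilde K .
$$
Then $\sigma\nabla=\varepsilon\nabla$. In the expansion of $P$ in powers of $\nabla$, the coefficients of $\nabla^j$ with $j\ge2$ lie in $E$.

Let $n\ge3$. The coefficient of $\nabla^{n-1}$ in $P$ is $np$. Hence $p\in E$ and $\delta\in\cA_E$. Expanding in powers of $\delta$ we then get $u_2,\dots,u_{n-2}\in E$. Thus
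\begin{equation}
H=T_0-\delta^n-\sum_{j=2}^{n-2}u_j\delta^{n-j},\qquad T_0=\pb-u_{n-1}\delta-u_n\in\cA_E ,\tag{2.5}
\end{equation}
\begin{equation}
[T_0,\delta]=u_{n-1}'\delta+u_n' .\tag{2.6}
\end{equation}
The difference $\sigma\delta-\varepsilon\delta$ is a function. Apply $\sigma$ to (2.5). The terms of order $n-1$ show that this function is zero. The remaining terms give $\sigma u_j=\varepsilon^ju_j$ for $j\le n-2$, and $\sigma T_0=T_0$. By (2.6), $u'_{n-1}$ and $u_n'$ lie in $E$, and $\sigma$ multiplies them by $1$ and $\varepsilon$. So the $n$-th powers of the invariants lie in $F$. Since $T_0$ is fixed by $\sigma$, its vector field $\nu=\pb-u_{n-1}D$ preserves $F$.

Let $n=2$. The operator
$$
T_0=H+\nabla^2=\pb-2p\nabla-p'-p^2-u_2
$$
lies in $\cA_E$ and is fixed by $\sigma$. So its vector field $\nu=\pb-2pD$ preserves $F$. A direct computation gives
\begin{equation}
[T_0,\nabla]=2p'\nabla+p''+w,\qquad[\nu,D]=2p'D .\tag{2.7}
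\end{equation}
Hence $p',w\in E$. Applying $\sigma$ we get $\sigma p'=p'$ and $\sigma w=\varepsilon w$, where $\varepsilon=\pm1$. Therefore $p'\in F$, $w'\in F$, and $wD$ preserves $F$. Differentiating $w=u_2'-\nu p$ with the help of the second formula in (2.7) gives (2.4). In particular $u_2''\in F$. \done

\chap{Chapter 3. $W_{1+\infty}$ action on Riemann surfaces.}

\sect{3.1}{The symmetries that move the surface} Let $g\ge1$. The differential $\omega$ of Lemma 2.3 has degree $n(2g-2)\ge0$ and no zeros outside $\infty$, so it has no pole at $\infty$. Hence there is a series $x=\int_0^z e_n^{-1/n}dz$ in positive powers of $z^{1/n}$ with $Dx=1$.

\stat{Theorem 3.1} Let $W$ be a finite-gap trajectory of an operator $P$ of order $n\ge2$, and let $\Gamma$ have genus $g\ge1$. The rank and the singularities of the spectral curve are arbitrary. Then at least one of the following holds.

(a) The triple $(\Gamma,\infty,z)$ is constant.

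(b) $n=2$, $P=\delta^2+ax^2+bx+c$ with $a,b,c\in\C$, and $(\Gamma,\infty,\omega)$ is a Newton motion with $N=1$ and constants $a$, $b$.

(c) $n\ge3$, the coefficients $u_2,\dots,u_{n-2}$ in (2.3) are constant, $u_{n-1}$ and $u_n$ are polynomials in $x$ of degree at most one, and the triple performs the Virasoro motion of $v=u_{n-1}D$.

\pf {\it Step 1.} Suppose that some invariant is not constant, and let $Y\in F$ be its $n$-th power. Since $\pb Y=0$, we have $hDY=-\nu Y$. Thus for every $f\in F$
$$
hDf=-(\nu Y)\,\frac{df}{dY}\in F .
$$
So $\pb=\nu+hD$ preserves $F$ and is a lift. It commutes with $D$. By Lemmas 2.3 and 1.1 it has no poles outside $\infty$, so it preserves $\cO$. Lemma 1.2 gives (a).

{\it Step 2.} Suppose that the invariants are constant and $n\ge3$. Then $P$ has the form stated in (c). The lift $\nu=\pb-u_{n-1}D$ satisfies $[\nu,D]=u_{n-1}'D$ with a constant coefficient. By Lemmas 2.3 and 1.1 it preserves $\cO$. The field $v=\pb-\nu$ maps $F$ into $K$ and does not depend on $\beta$, so $v\in\C((z))\partial_z$. This proves (c).

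{\it Step 3.} Let $n=2$. Both $\nu$ and $wD$ are single-valued meromorphic vector fields on $X$. For a flat coordinate $\xi$ put
$$
G_\xi=(wD)\xi-\tfrac12\nu^2\xi .
$$
Choose the branch of $D$ with $D\xi=1$. By (2.7), $D\nu\xi=-2p'$ and $D\nu^2\xi=-2\nu p'+4(p')^2$. So (2.4) gives
\begin{equation}
DG_\xi=u_2'' .\tag{3.1}
\end{equation}

Now suppose that the invariant is constant, so that $u_2=ax^2+bx+c$. By (3.1), $G_\xi-2a\xi$ depends on $\beta$ only. It changes sign with $\xi$, and it decreases by $\frac12(\ddot A+4aA)$ when $\xi$ is replaced by $\xi+A(\beta)$. Call $\xi$ admissible if $G_\xi=2a\xi$. Such coordinates exist near every point of $X^\circ$, and any two of them are related by (1.2).

Near $\infty$ the function $x_1=\int_\infty\sqrt\omega$ has the expansion $x$. The fields $\nu$ and $wD$ act on expansions as they act on functions. Since $\nu x=-2p$, we find
$$
G_x=w+\nu p=u_2'=2ax+b .
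$$
Thus $x_1+A$ is admissible exactly when $\ddot A+4aA=2b$. This proves (b). \done

Case (c) occurs with a moving modulus for every $n\ge3$; see Appendix B.

\sect{3.2}{Every Newton motion is a trajectory} For a Newton motion with $N$ marked points put
$$
P_i=\partial_{x_i}^2+ax_i^2+b_ix_i .
$$
Since $b_i=0$ for odd $m_i$, the coefficients of $P_i$ in the variable $z_i$ are Laurent polynomials. So $P_i$ is a finite combination of the basic symmetries.

\stat{Theorem 3.2} Let a Newton motion be given; if $\omega$ has a pole of order greater than two, replace $\Delta$ by a suitable smaller disc. Then there are a number $s\in\C$, a line bundle $L$ on $X$ trivialized near the marked points, and a differential operator $H$ on $L$ with the following properties. It is holomorphic outside the marked points, and
$$
H=\pb-z_1^{-s}P_1z_1^{s}\ \text{ near }\infty_1,\qquad H=\pb-P_i\ \text{ near }\infty_i,\ i>1 .
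$$
Hence the space $W$ of sections of $L$ with poles only at the marked points is a trajectory of this collection of operators. For $N=1$ it is a finite-gap trajectory of rank one with the smooth spectral curve $\Gamma$.

\pf {\it Step 1. Operators on $X^\circ$.} For a flat coordinate $\xi$ put
$$
H_\xi=\pb|_\xi-\partial_\xi^2-a\xi^2 ,
$$
where $\pb|_\xi$ is the derivative at fixed $\xi$. Clearly $H_{-\xi}=H_\xi$. Let $\tilde\xi=\xi+A(\beta)$, and put $\mu=\exp(\dot A\xi/2+C(\beta))$ with $\dot C=\dot A^2/4-aA^2$. Using $\pb|_{\tilde\xi}=\pb|_\xi-\dot A\partial_\xi$ we obtain
\begin{equation}
\mu H_{\tilde\xi}\,\mu^{-1}=H_\xi-\tfrac12(\ddot A+4aA)\,\xi .\tag{3.2}
\end{equation}
Call an operator {\em standard} if it is locally conjugate, by a nonvanishing function, to $H_\xi$ with $\xi$ admissible. By (3.2) any two standard operators are locally conjugate. The conjugating function is unique up to a constant factor, because
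$$
[H_\xi,\mu]=\mu_\beta-\mu_{\xi\xi}-2\mu_\xi\partial_\xi
$$
vanishes only for constant $\mu$. So on a simply connected set the conjugating function is single-valued.

{\it Step 2. Models at the removed points.} Near each marked point and each pole we exhibit a single-valued operator that is standard away from that point. At the poles it will be holomorphic.

At $\infty_i$ take $\pb-P_i$. It is standard by (3.2) with $\xi=x_i$ and $A=A_i$.

At a simple pole $q$ the coordinate $\xi=\int_q\sqrt\omega$ is admissible, and $y=\xi^2$ is a local parameter. Take
$$
H_\xi=\pb|_y-4y\partial_y^2-2\partial_y-ay .
$$

At a pole of order $l\ge2$ an admissible $\xi$ has monodromy $\xi\mapsto(-1)^l\xi+A$. For odd $l$ we replace $\xi$ by $\xi-A/2$, which makes $A=0$. Choose a nowhere vanishing solution $\rho$ of $\ddot\rho+4a\rho=0$, with $\rho=A$ if $A\not\equiv0$. For $l=2$ the period $A$ never vanishes; for $l>2$ we may have to shrink $\Delta$. The function $\kappa=-\dot\rho/(4\rho)$ satisfies $\dot\kappa=4\kappa^2+a$. Therefore
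\begin{equation}
\exp(-\kappa\xi^2)\,H_\xi\exp(\kappa\xi^2)=\pb|_{\xi/\rho}-\partial_\xi^2-2\kappa .\tag{3.3}
\end{equation}
In a local parameter $y$ at the pole, $\xi/\rho$ is the sum of $y^{1-l/2}$ times a holomorphic function and a multiple of $\log y$ that does not depend on $\beta$. Also $\partial_y(\xi/\rho)$ is $y^{-l/2}$ times an invertible function. Hence $\pb|_{\xi/\rho}=\pb|_y+O(y)\partial_y$ is single-valued and holomorphic. So is $\partial_\xi^2$, since $\partial_\xi$ is $y^{l/2}\partial_y$ times an invertible function. We take (3.3) as the model.

{\it Step 3. Gluing.} Identify $X$ smoothly with $\Gamma\times\Delta$ so that the marked points and poles are constant and the models are defined over fixed discs around them. Triangulate $\Gamma\setminus\infty_1$ finely, with the other marked points and the poles among the vertices. Let $U_i$ be the products of the open stars of the vertices with $\Delta$. On each $U_i$ choose an operator $H_i$: the model if the vertex is a marked point or a pole, and some $H_\xi$ with admissible $\xi$ otherwise.

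The nonempty intersections of different $U_i$ are contractible and lie in $X^\circ$. By Step 1, $H_i=\mu_{ij}H_j\mu_{ij}^{-1}$ there, and the products $\mu_{ij}\mu_{jl}\mu_{li}$ are constants. They form a cocycle with class in $H^2(\Gamma\setminus\infty_1,\C^*)$. This group is zero because the surface is not compact. After multiplication by constants, the $\mu_{ij}$ are therefore transition functions of a line bundle $L$ on $X\setminus\infty_1$, and the $H_i$ define an operator $H$ on it.

In a punctured neighbourhood of $\infty_1$, the local trivializations of $L$ that carry $H$ to $\pb-P_1$ are unique up to constants. Their monodromy is thus a constant $\exp(2\pi is)$. Multiplying one of them by $z_1^{-s}$ we get a single-valued trivialization in which $H=\pb-z_1^{-s}P_1z_1^s$. We use it to extend $L$ over $\infty_1$. The last assertions of the theorem are the usual Krichever correspondence \cite{SW}. \done

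{\it Remark.} Adding an integer to $s$ multiplies $W$ by a power of $z_1$, so $W$ can be given index zero. If $P_0$ is a pole of $\omega$ of order at least two, the model (3.3) preserves the order of vanishing at $P_0$. Then $H$ acts on all the bundles $L(jP_0)$, and the whole flag attached to $P_0$ in \cite{GO} consists of trajectories.

\sect{3.3}{Singular points and the spectral bundle} We next show that the singular points give little extra freedom, and that the bundle $L$ accounts for all solutions in case (b) away from $\infty$ and the poles of $\omega$.

\stat{Theorem 3.3} Let $W$ be a finite-gap trajectory of an operator of order $n\ge2$. The spectral curve is nonsingular at each point $q\ne\infty$ of $\Gamma$ where neither $\omega$ nor the invariants have a pole. Thus in case (a) of Theorem 3.1 the points of $\Gamma$ over the singularities do not move, and in cases (b) and (c) they are among the poles of $\omega$. In case (b), the bundle on $X^\circ$ defined by $W$ is $L\otimes\mathcal E$. Here $\mathcal E$ is a local system of rank $r$, and $H$ acts through the factor $L$.

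\pf Let $y$ be a local parameter at $q$ and $\hat V$ the completion of $V$ at $q$. After a choice of the branch of $D$, the ring $\cA_E$ acts on $\hat V$. We first find an operator $\hat\delta$ on $\hat V$, with vector field $D$, such that commutation with $H$ preserves the ring $\mathcal B=k[[y]][\hat\delta]$.

For $n\ge3$ take $\hat\delta=\delta$. The claim follows from (2.5) and (2.6), since $\nu$ has no pole at $q$ by Lemma 1.1. For $n=2$ take a flat coordinate $\xi$ with $D\xi=1$ and put
$$
\hat p=-\tfrac12\nu\xi,\qquad\hat\delta=\nabla+\hat p,\qquad\Theta=T_0+2\hat p\hat\delta+\hat p'-\hat p^2 .
$$
Then $\hat p'=p'$, the vector field of $\Theta$ is $\pb|_\xi$, and (2.7) gives
\begin{equation}
H=\Theta-\hat\delta^2,\qquad[\Theta,\hat\delta]=G_\xi .\tag{3.4}
\end{equation}
By (3.1), $G_\xi$ has no pole at $q$, and the claim follows again.

We may assume that $f_0$ in (2.2) vanishes at $q$, to order $m\ge1$. Let $\hat W$ be the closure of $W$ in the direct sum of the completions of $V$ at the zeros of $f_0$. Let $M$ be either the projection of $\hat W$ to $\hat V$ or the intersection of $\hat W$ with $\hat V$. In both cases $HM\subset M$ and $y^m\hat\Lambda\subset M\subset\hat\Lambda$, where $\hat\Lambda$ is the completion of $\Lambda$ at $q$. Hence $y^m$ preserves $M$, and so does $Q=({\rm ad}\,H)^m(y^m)$. This element of $\mathcal B$ has order $d=m(n-1)$. Its leading coefficient $(-n)^mD^m(y^m)$ is invertible in $k[[y]]$.

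It follows that the lattice $M'=\sum_{j<d}k[[y]]\,\hat\delta^jM$ is preserved by $\hat\delta$. Therefore $M'$ is spanned over $k[[y]]$ by the kernel of $\hat\delta$ in $\hat V$. Solving the formal Cauchy problem, we see that $Q^i$ maps $y^{id}M'$ onto $M'$. For large $i$ we have $y^{id}M'\subset M$, so $M=M'$.

This description is the same for both choices of $M$. Consequently $M=\hat\Lambda$, and $\hat\Lambda$ is a direct summand of $\hat W$. Every function in $\cO$ that is divisible by $f_0$ at the other zeros of $f_0$ then preserves $W$. So the conductor of $R$ is prime to $q$, and the spectral curve is nonsingular there.

In case (b) take $\xi$ admissible, so that $G_\xi=2a\xi$. The operators $\hat\delta$ and $\Theta+a\xi^2$ preserve $\hat\Lambda$, and they commute by (3.4). They define a holomorphic flat connection near $q$, and in a horizontal frame $H=H_\xi$. Thus the bundle with its operator $H$ is locally a sum of $r$ copies of $L$. A matrix function commuting with $H_\xi$ is constant. So the homomorphisms from $L$ that commute with $H$ form the required local system $\mathcal E$. \done

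\sect{3.4}{Motions in the moduli space} We can now describe the action of the whole algebra.

\stat{Corollary 3.1} Locally in $\beta$, the motions of a triple $(\Gamma,\infty,z)$ of positive genus along finite-gap trajectories of rank one are precisely the following: the Virasoro motions, and the Newton motions with $N=1$ for which $z_1$ is a series in $z$ independent of $\beta$.

\pf Let $P=v+u$ have order at most one. Then $[H,f]=(\pb-v)f$, so $\pb-v$ preserves $R$. A derivation of a Noetherian domain containing $\mathbb Q$ preserves its integral closure \cite{S}. This gives (1.1). Conversely, under (1.1) the space $W=\cO$ is a trajectory of $v$. The rest follows from Theorems 3.1 and 3.2. \done

\stat{Corollary 3.2} 1) Every Teichm\"uller geodesic and every horocycle is the motion of the spectral curve along a trajectory, with the zeros of the quadratic differential as marked points. The operators are $\partial_{x_i}^2-x_i^2/4$ and $\partial_{x_i}^2$ respectively, the first of them conjugated by a power of $z_1$.

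2) For $g\ge1$, every tangent vector to the Teichm\"uller space of surfaces with one marked point is the velocity of a finite-gap trajectory of a second order operator.

3) If a Newton motion with $N=1$ and $z=z_1$ is also a Virasoro motion, then the ratios of the periods of $\sqrt\omega$ are constant. In particular, a Teichm\"uller geodesic with $N=1$ is not a Virasoro motion.

\pf 1) Apply Theorem 3.2 to (1.3).

2) For large $m$, a generic section of $T_\Gamma^{\otimes2}(m\infty)$ has simple zeros and a pole of order exactly $m$ at $\infty$. Its inverse is a quadratic differential with one zero, at $\infty$, and with simple poles. Such differentials form an open set in a vector bundle over the Teichm\"uller space. So the given vector lifts to this set. There the periods of $\sqrt\omega$ are local holomorphic coordinates \cite{V}, \cite{BCGGM}; they are taken over a basis of the anti-invariant homology of the double cover, relative to the zeros and poles. Let these coordinates move linearly with the lifted velocity, and apply Lemma 1.3 with $a=0$ and Theorem 3.2.

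3) Write $v=hD$ and $\nu=\pb-v$. Then $[\nu,D]=h'D$, so $h'$ is an element of $F$ independent of $\beta$. If it is not constant, the argument of Step 1 in 3.1 with $Y=h'$ shows that $\pb$ is a lift. In either case there is a lift $\nu$ with $[\nu,D]=cD$, $c\in\C$. For a flat coordinate $\xi$, the function $\nu\xi+c\xi$ is then constant along the fibres. Continuing it around a cycle of the double cover gives $\dot A+cA=0$ for every period $A$. On a Teichm\"uller geodesic, however, the ratio of two periods independent over $\mathbb R$ varies. \done

\sect{3.5}{The basic symmetries} The flows $\beta_{mn}$ can be treated completely.

\stat{Corollary 3.3} Let $n\ge2$, and let $W$ be a finite-gap trajectory of $\lambda^m\partial_\lambda^n$ of positive genus. Then the triple $(\Gamma,\infty,z)$ is constant unless $(m,n)=(4,2)$. If it moves, then the rank is one, $\Gamma$ is a torus with flat coordinate $z$, and the periods of $dz$ are linear in $\beta$.

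\pf Here $\omega=\pm z^{m-2n}(dz)^n$. Since $\omega$ has no pole at $\infty$, we have $m\ge2n$, and $x$ is a multiple of $z^{(m-n)/n}$. By homogeneity, $\theta$ is a multiple of $x^{-1}$ and $u_j$ is a multiple of $x^{-j}$. If the triple moves, the invariants are constant, so all $u_j=0$. For $n\ge3$ this gives $v=0$ in case (c), and the triple is constant after all.

For $n=2$ we get $P=\delta^2$. Its kernel is spanned by two powers of $z$ whose ratio is proportional to $x$. But the kernel of $\lambda^m\partial_\lambda^2$ is spanned by $1$ and $z^{-1}$. Hence $x$ is proportional to $z$, and $m=4$. The order of $\omega=(dz)^2$ in $z$ is zero, and it equals $r\,{\rm ord}_\infty\omega+2(r-1)$. So $r=1$ and $\omega$ has no zeros. As $g\ge1$, it has no poles either, and $g=1$. Finally, $a=0$ in case (b). \done

\par\medskip
{\em Appendix A. The symmetry $\beta_{42}$ on a torus.} We have $\lambda^4\partial_\lambda^2=z^{-1}\partial_z^2\,z$. Put $B=B_0+8\pi i\beta$ with ${\rm Im}\,B>0$, and fix $c_1,c_2\in\C^*$. Consider the meromorphic functions $f(z,\beta)$ with poles only on the lattice $\mathbb Z+B\mathbb Z$ such that
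\begin{equation}
f(z+1)=c_1f(z),\qquad \exp(4\pi iz+2\pi iB)\,f(z+B)=c_2f(z).\tag{A.1}
\end{equation}
By (3.2) with $a=0$ and with $A=1$ or $A=B$, both conditions are preserved by $\pb-\partial_z^2$. This is the classical heat equation for theta functions of level two. Hence the series $z^{-1}f$ span a trajectory $W$ of $\lambda^4\partial_\lambda^2$.

The conditions (A.1) define a line bundle $L$ of degree two. For generic $c_1,c_2$ the bundle $L(-2\infty)$ is nontrivial, and then $W$ lies in the big cell. We obtain genus one KP solutions that evolve under $\beta_{42}$ with $dB/d\beta=8\pi i$. By Corollary 3.2, no fixed vector field produces this motion of $(\Gamma,\infty,z)$.

\par\medskip
{\em Appendix B. Operators of order $n\ge3$ that change the modulus.} Take a torus with flat coordinate $y$ and origin $\infty$. Let $q\ne\infty$ be an $n$-torsion point and $f$ a function with divisor $n\infty-nq$. Put $\omega=f\,(dy)^n$. Near $\infty$ the field $D=\omega^{-1/n}$ is single-valued and has a simple pole.

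Let the triple perform the Virasoro motion of $D$. The regluing preserves $\omega$, so $\omega$ is defined on every $\Gamma(\beta)$. The operator $D^n$ is single-valued and holomorphic outside $\infty$, so it preserves $\cO$. Thus $W=\cO$ is a trajectory of $P=D^n+D$, as in case (c). By formula (1.14) of \cite{GO}, the initial velocity of the modulus is a nonzero multiple of ${\rm res}_\infty f^{-1/n}dy$, and this residue is not zero.

\end{document}
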